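# Distance-Bounded Network Design Programs from a Single Random Ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinitz and Nazari showed that distance-bounded network design convex programs can be $(1+\epsilon)$-approximated in $O((D/\epsilon)\log n)$ rounds of the $\mathcal{LOCAL}$ model, where $D$ is the length of the longest allowed path. Their proof constructs a padded decomposition, samples it many times, and applies a Chernoff bound. We give a proof with none of these steps. Each node draws one random label, nodes are clustered by the smallest label within distance $r$, and the clusters' optimal solutions are averaged over $r$. The smallest label in a growing ball changes only $O(\log n)$ times, so every demand is served at almost every radius.

We also correct the original statement. Its cost bound implicitly assumes a homogeneous objective, as all of its applications have, and we show that it can fail otherwise. Our theorem holds for every convex partitionable objective and is exactly the original one in the homogeneous case.

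## 1 Introduction

In distance-bounded network design we look for a cheap subgraph in which specified pairs of nodes are joined by short paths. Graph spanners are the standard example. Many approximation algorithms for these problems solve a flow relaxation and then round it locally, so the obstacle to running them in a network is solving the relaxation. Dinitz and Nazari [DN17] removed this obstacle for a broad class of convex programs. This paper gives a short, self-contained proof of their theorem.

### 1.1 Our Results

The programs, defined in Section 4.1, ask for edge capacities $x$ of minimum cost $g(x)$ under which each demand can send one unit of flow along its allowed paths. Let $CP^*$ be the optimal cost and $D$ the largest number of edges in an allowed path. Call $g$ *homogeneous* if $g(\lambda x)=\lambda g(x)$ for all $\lambda\ge 0$.

**Theorem 1.** *Let $0<\epsilon\le 1$. There is an $O((D/\epsilon)\log n)$-round $\mathcal{LOCAL}$ algorithm which, given any distance-bounded network design convex program, outputs with probability at least $1-1/n$ a feasible solution $(x,f)$ such that*
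$$g\left(\frac{x}{1+\epsilon}\right)\le CP^*. \tag{1}$$
*In particular, $g(x)\le(1+\epsilon)CP^*$ if $g$ is homogeneous. If the program can be solved sequentially to arbitrary precision in polynomial time, then every node computes in time polynomial in the input size and $1/\epsilon$.*

This is the main theorem of [DN17], with the same round complexity, success probability and guarantee on local computation. The only difference is that [DN17] states $g(x)\le(1+\epsilon)CP^*$ without mentioning homogeneity. The proof there uses an inequality equivalent to homogeneity, and Section 5 shows that the unrestricted statement is false. Every objective considered in [DN17] is homogeneous: linear functions, $p$-norms of the edge or degree vector, and maximum degree. All of its applications therefore follow from Theorem 1 by the same rounding arguments.

As in earlier work, we solve the program inside the clusters of several partitions and average the results. The difficulty is to find low-diameter partitions such that *every* ball of radius $D$ is intact in *almost all* of them. The simplest earlier route that we know does this in two stages. It first designs a random partition and bounds the probability that a ball is cut. It then takes independent copies and proves concentration.

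We replace both stages by one count. Fix a single ordering of the nodes and let only the clustering radius vary. Each radius at which the ball around $u$ is cut is charged to a different record (prefix minimum) of the ordering as seen from $u$. The number of records is controlled by the telescoping product $\prod_j(1+1/j)$. We never estimate the probability that a given partition cuts a ball.

### 1.2 Related Work

Averaging local optima over independent decompositions is due to Kuhn, Moscibroda and Wattenhofer [KMW06], who used it for packing and covering LPs. Dinitz and Krauthgamer [DK11] adapted it to 2-spanners, and [DN17] extended it to the present programs. Our local programs, and their comparison with the global optimum, come from [DK11, DN17]. We reprove what we need.

The partitions in [DN17] use truncated exponential radii and are analyzed by an induction over cluster centers, following Bartal [Bar96]. That step can be shortened with the exponential shifts of Miller, Peng and Xu [MPX13], or with the partitions of Calinescu, Karloff and Rabani [CKR04] as analyzed by Mendel and Naor [MN07]. Either substitution still needs a padding estimate, independent repetition and a Chernoff bound. See [BKO21] for this route applied to fractional coloring.

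Our ingredients are classical.

- The clustering rule is that of [CKR04], without its random radius. The inclusion (2) below also underlies the analysis in [MN07].
- The records seen from a node are essentially Cohen's least-element list [Coh97], which is well known to have logarithmic length. The independence of records is due to Rényi [Rén62].
- Least-element lists have been used to compute such partitions and the resulting tree embeddings, with one ordering serving all distance scales [KKM+08, BGS17].
- Trying every offset so that each constraint is harmed by only a few is in the spirit of Baker's shifting technique [Bak94].

What we add is the observation that a short least-element list already bounds the number of bad radii, so that a sweep over radii can replace both the padding lemma and the repetition. We have not found this use in the literature.

## 2 Preliminaries and Notation

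Let $G=(V,E)$ be a directed or undirected graph with $n\ge2$ nodes. In each round of the $\mathcal{LOCAL}$ model, adjacent nodes exchange messages of any size. Communication and distances ignore edge directions, and $B(u,r)$ is the set of nodes within distance $r$ of $u$. As in [DN17], nodes know $D$, $\epsilon$ and $n$. A polynomial upper bound on $n$ works equally well.

For $C\subseteq V$, let $E(C)$ be the set of edges with both ends in $C$. For $x\in\mathbb R^E$, the vector $x^C$ agrees with $x$ on $E(C)$ and is zero elsewhere. The parts of a partition of $V$ are called *clusters*. A partition *cuts* a set if no cluster contains that set.

## 3 Partitions from one random ordering

Each node draws an independent uniform label from $\{1,\dots,n^3\}$. We count a repeated label as a failure. For each $i\ge1$, define a partition $\sigma_i$ by the following rule.

> The *center* of $v$ is the node with the smallest label in $B(v,(2i-1)D)$. Nodes with the same center form a cluster.

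**Lemma 2.** *Let $k=\lceil 3\log_2 n\rceil$. With probability at least $1-1/n$, the labels are distinct and every ball $B(u,D)$ is cut by at most $k$ of the partitions $\sigma_1,\sigma_2,\dots$.*

*Proof.* A label repeats with probability at most $\binom n2/n^3\le 1/(2n)$. Condition on distinct labels, so that their order is uniformly random.

Fix $u$ and list the nodes as $u=w_1,w_2,\dots,w_n$ by nondecreasing distance from $u$, breaking ties independently of the labels. For $j\ge2$, call $w_j$ a *record* if it has the smallest label among $w_1,\dots,w_j$. Let $K$ be the number of records.

For every $v\in B(u,D)$, the triangle inequality gives
$$B(u,(2i-2)D)\ \subseteq\ B(v,(2i-1)D)\ \subseteq\ B(u,2iD). \tag{2}$$
Let $w$ have the smallest label in the outer ball. If $w$ lies in the inner ball, then it is the center of every $v\in B(u,D)$. So if $\sigma_i$ cuts $B(u,D)$, then $w$ lies in the annulus $B(u,2iD)\setminus B(u,(2i-2)D)$. In that case $w$ is a record, since the outer ball is a prefix of the list. The annuli for different $i$ are disjoint, so at most $K$ partitions cut $B(u,D)$.

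Let $\rho_j\in\{1,\dots,j\}$ be the rank of the label of $w_j$ among those of $w_1,\dots,w_j$. The $n!$ orders correspond bijectively to the $n!$ sequences $(\rho_1,\dots,\rho_n)$, so the $\rho_j$ are independent and uniform. Since $w_j$ is a record exactly when $\rho_j=1$,
$$\mathbb E\left[2^K\right]=\prod_{j=2}^n\left(1+\frac1j\right)=\frac{n+1}{2}\le n .$$
By Markov's inequality, $\Pr[K\ge k+1]\le n/2^{k+1}\le 1/(2n^2)$. Summing over $u$ and adding the probability of a repeated label gives at most $1/n$. ∎

## 4 Distributed solution of the convex programs

### 4.1 The class of programs

We recall the definitions of [DN17].

**Definition 1.** A nondecreasing convex function $g:\mathbb R_{\ge0}^E\to\mathbb R$ is *convex partitionable* if, for each partition $\sigma$ of $V$, there is a nondecreasing function $h_\sigma$ such that
$$g(x)=h_\sigma\big((g(x^C))_{C\in\sigma}\big)$$
whenever $x$ vanishes on all edges between different clusters.

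**Definition 2.** Let $\mathcal S\subseteq V\times V$ be a set of demands, each with a nonempty set $\mathcal P_{u,v}$ of allowed paths from $u$ to $v$. Let $g$ be convex partitionable with $g(0)=0$. The *distance-bounded network design convex program* is
$$
\begin{aligned}
\min\quad & g(x)\\
\text{s.t.}\quad & \sum_{P\in\mathcal P_{u,v}:\,e\in P} f_P\le x_e && \forall (u,v)\in\mathcal S,\ e\in E &&\text{(capacity)}\\
& \sum_{P\in\mathcal P_{u,v}} f_P\ge 1 && \forall (u,v)\in\mathcal S &&\text{(demand)}\\
& x,f\ge0 .
\end{aligned}
$$

For $C\subseteq V$, the local program $CP(C)$ keeps only the edges $E(C)$ and the demands $(u,v)$ with $B(u,D)\subseteq C$. All allowed paths of these demands lie in $E(C)$. We extend solutions of $CP(C)$ by zero to the remaining variables.

As in [DN17], a node that has collected the inputs of $C$ can set up $CP(C)$, and the sequential solver in Theorem 1 is understood to apply to these subinstances.

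### 4.2 Distributed Algorithm

> **Algorithm 1.** Let $k=\lceil3\log_2n\rceil$ and $t=k+\lceil k/\epsilon\rceil$.
>
> 1. Draw the labels, which define $\sigma_1,\dots,\sigma_t$.
> 2. In parallel for all $i\le t$ and $C\in\sigma_i$, the center of $C$ computes an optimal solution $(y_{i,C},\phi_{i,C})$ of $CP(C)$ and sends it to the nodes of $C$.
> 3. Output $\displaystyle (x,f)=\frac{1+\epsilon}{t}\sum_{i=1}^t\sum_{C\in\sigma_i}(y_{i,C},\phi_{i,C})$.

*Proof of Theorem 1.* Assume the event of Lemma 2.

**Correctness:** Each local solution, extended by zero, satisfies all capacity and nonnegativity constraints of the global program. Nonnegative combinations preserve these constraints. A demand $(u,v)$ receives at least one unit of flow from each partition that does not cut $B(u,D)$. Its total flow is therefore at least $(1+\epsilon)(t-k)/t$, which is at least $1$ because $\epsilon(t-k)\ge k$.

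**Upper bound:** Let $(x^*,f^*)$ be a global optimum. For every cluster $C$, the vector $(x^*)^C$ supports the flows that $f^*$ assigns to the demands of $CP(C)$. Hence $g(y_{i,C})\le g((x^*)^C)$. Put $y_i=\sum_{C\in\sigma_i}y_{i,C}$. Since $h_{\sigma_i}$ and $g$ are nondecreasing,
$$g(y_i)=h_{\sigma_i}\big((g(y_{i,C}))_{C}\big)\le h_{\sigma_i}\big((g((x^*)^C))_{C}\big)=g\Big(\sum_{C\in\sigma_i}(x^*)^C\Big)\le g(x^*).$$
The vector $x/(1+\epsilon)$ is the average of $y_1,\dots,y_t$, so convexity gives (1).

**Time Complexity:** Let $R=2tD=O((D/\epsilon)\log n)$. In $R$ rounds each node learns its $t$ centers. In $R$ more rounds each center learns its clusters and their inputs, and in another $R$ rounds it returns the solutions. Messages travel through all of $G$, so a cluster need not be connected or contain its center. Each node can now compute $x$ on its incident edges and $f$ on the paths starting at it. Apart from breadth-first search and addition, a node only solves at most $t$ local programs.

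Finally, suppose that the solver returns feasible $(1+\eta)$-approximate solutions instead of optimal ones. Convexity and $g(0)=0$ give $g(y_{i,C}/(1+\eta))\le g((x^*)^C)$. Applying the upper bound argument to these scaled vectors proves (1) with $(1+\epsilon)(1+\eta)$ in place of $1+\epsilon$. Since $(1+\epsilon/3)^2\le1+\epsilon$, it suffices to run both the algorithm and the solver with accuracy $\epsilon/3$. ∎

## 5 Objectives that are not homogeneous

This section is not needed for Theorem 1. It explains why the general guarantee takes the form (1).

The cost analysis in the arXiv version of [DN17] uses $g(\sum_i y_i)\le\sum_i g(y_i)$. For a convex $g$ with $g(0)=0$, this subadditivity forces homogeneity. Indeed, $g(\lambda x)/\lambda$ is nondecreasing in $\lambda>0$ by convexity. By subadditivity it does not increase when $\lambda$ doubles, so it is constant.

Inequality (1) gives the original conclusion for a larger class. Suppose that $g(\lambda x)\le\lambda^p g(x)$ for all $\lambda\ge1$ and some constant $p\ge1$, as holds for the sum of squared degrees. Running Algorithm 1 with accuracy $\epsilon/(2p)$ then gives cost at most $e^{\epsilon/2}CP^*\le(1+\epsilon)CP^*$ in $O((D/\epsilon)\log n)$ rounds. With no restriction on the growth of $g$, no such algorithm exists.

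**Proposition 3.** *There are programs satisfying Definition 2, with $D=2$, for which finding a feasible solution of cost at most $2\,CP^*$ with probability greater than $1/2$ takes $\Omega(n)$ rounds.*

*Proof.* Let $q\ge 2$ be even. Take the ladder formed by the paths $a_0\cdots a_{2q+1}$ and $b_0\cdots b_{2q+1}$ and the rungs $a_jb_j$, so $n=4q+4$. Write $r_j=x_{a_jb_j}$ and $T=\sum_j r_j$, and let $g(x)=4^T-1$. This function is convex partitionable, with $h_\sigma(z)=\prod_{C}\max(0,1+z_C)-1$.

Let $s_j$ be the demand $(a_j,b_{j+1})$, with both paths of length two allowed. Only rungs have a cost, so $s_j$ amounts to the constraint $r_j+r_{j+1}\ge1$. Instance A has demands $s_0,\dots,s_{2q-1}$, and instance B has demands $s_1,\dots,s_{2q}$.

Both instances have a solution with $T=q$: take rungs $1,3,\dots,2q-1$ in A and rungs $2,4,\dots,2q$ in B. A 2-approximation must therefore have $T<q+\frac12$.

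- In A, adding the constraints $s_0,s_2,\dots,s_{q-2}$ and $s_{q+1},s_{q+3},\dots,s_{2q-1}$ gives $T\ge q+r_q$. Hence $r_q<\frac12$.
- In B, adding $s_1,s_3,\dots,s_{q-1}$ and $s_{q+2},s_{q+4},\dots,s_{2q}$ gives $T\ge q+r_{q+1}$. Hence $r_{q+1}<\frac12$, and $s_q$ forces $r_q>\frac12$.

The instances differ only at distance at least $q-1$ from rung $q$. After fewer than $q-1$ rounds, the output $r_q$ has the same distribution in both. The algorithm thus succeeds with probability at most $1/2$ on one of them. ∎

## 6 Conclusion

One random ordering supplies all the partitions needed to solve distance-bounded network design convex programs in $O((D/\epsilon)\log n)$ rounds, and the probabilistic analysis reduces to counting its records. Lemma 2 uses only the triangle inequality, so it may also shorten other arguments that average over independent decompositions of small weak diameter.
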